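\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{Gauge Theory of Gravity and a Sharp Bulk--Boundary Inequality in AdS$_4$/CFT$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative form of the proposal that the Cotton tensor does for
AdS$_4$/CFT$_3$ what the Schwarzian derivative does for AdS$_2$/CFT$_1$. In the
gauge theory of gravity the on-shell field strength is the Weyl tensor. Its
chiral halves $W^\pm$ have boundary values $T\pm C$, where $T$ is the
holographic stress tensor and $C$ is the Cotton tensor.

For every Euclidean asymptotically locally AdS$_4$ Einstein space whose boundary
has positive Yamabe constant, we derive an explicit inequality between
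$\int|W^\pm|^2$ in the bulk and $\int|T\pm C|$ on the boundary. It holds in the
full nonlinear theory, without any assumption of symmetry, and its leading
constant is optimal.

Below an explicit threshold for the bulk action we obtain more. The whole
distribution of $|W^\pm|$ is dominated by that of a self-dual Taub--NUT--AdS
space, and the first two coefficients of the resulting inequality are optimal.
This gives a pointwise bound on the bulk curvature and an explicit criterion for
negative sectional curvature. For self-dual spaces it gives a sharp inequality
between the total Cotton curvature and the eta invariant.

We also explain why the mechanism does not carry over to AdS$_5$/CFT$_4$.
\end{abstract}

\section{Introduction}

A basic question in the AdS/CFT correspondence \cite{Maldacena,Witten} is how
firmly the conformal data on the boundary constrain the geometry of the bulk.

Fukuyama \cite{F1} has approached this question through the gauge theory of
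gravity, where an action of MacDowell--Mansouri type \cite{MM} describes a broken
phase of conformal gauge symmetry. His main conclusion is that the Schwarzian
derivative and the Cotton tensor are parallel remnants of that symmetry. The
first appears in the extrinsic curvature of a cutoff curve in AdS$_2$, and the
second in the curl of the extrinsic curvature of a cutoff surface in AdS$_4$. He
also suggests that a nonzero Cotton tensor signals a nontrivial excitation. In a
sequel \cite{F2} he notes that the Chern--Simons term descends from the
Pontryagin density and not from the Euler density, and that the stress tensor is
needed in addition to the Cotton tensor. That these two tensors are the electric
and magnetic parts of the asymptotic Weyl tensor is known from \cite{deHaro,MO}.

These relations concern the first terms of an expansion at the boundary. The
Schwarzian derivative does much more, since explicit bounds on it control the
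interior globally \cite{Nehari,Epstein}. The purpose of the present paper is to
prove a statement of this kind for nonlinear gravity in AdS$_4$.

We set the AdS radius to one. Let $M$ be a Euclidean Einstein space with conformal
boundary $\Sigma$, and put
\be
E_\pm=\int_M|W^\pm|^2,\qquad
A_\pm=\int_\Sigma|T\pm C|,\qquad
\theta=\left(\frac{Y(\Sigma)}{Y(S^3)}\right)^{3/2}.
\label{defs}
\ee
Here $T=8\pi G\langle T\rangle$ and $Y$ is the Yamabe constant, assumed positive.
The sum $E_++E_-$ is the on-shell action of the gauge theory, up to
normalization. Our main result is
\be
A_\pm\ \geq\ 8\sqrt3\,\pi\,\sqrt{\theta E_\pm}\,
\left(1-\sqrt{\frac{E_\pm}{16\pi^2\theta}}\right)^{3}.
\label{main}
\ee
The constant $8\sqrt3\,\pi$ cannot be increased. Thus small boundary data force
the bulk action either to be quadratically small or to be at least close to
$16\pi^2\theta$. For $E_\pm\leq\pi^2\theta$ we sharpen (\ref{main}) to a
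comparison with the self-dual Taub--NUT--AdS spaces of Pedersen \cite{Pedersen},
which also bounds $|W^\pm|$ at every bulk point.

The closest earlier work is that of Gursky, McKeown and Tyrrell \cite{GMT}. From
the same Weitzenb\"ock and Kato formulas that we use, they prove gap theorems,
that is, lower bounds on the Weyl action. They treat spaces with $T=0$, and
self-dual spaces obeying a sign condition which the Pedersen metrics violate.
Hitchin \cite{Hitchin} bounds the action from below by the eta invariant. Unique
continuation \cite{Biquard,AH} shows that the boundary metric and $T$ determine
the bulk near the boundary, but gives no estimate. The pinching and compactness
theorems of \cite{LQS,CG} give control near the model geometries, without sharp
constants. To our knowledge, no explicit upper bound for the action or the
curvature in terms of $T\pm C$ was known.

Our method is the symmetrization of Talenti \cite{Talenti}. If the nonlinear term
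is dropped and the background is hyperbolic space, the scalar estimate that we
need is a Carleman type inequality of the kind studied in
\cite{HWY,Gluck,Kulikov,Kalaj}. The new points are that the nonlinear Einstein
problem reduces to a single rearranged inequality with boundary datum $A_\pm$,
and that the Taub--NUT family supplies explicit supersolutions of it.

In Sec.~2 we recall the two-dimensional prototype. Section~3 contains the
statement, the proof and the consequences of the result. Section~4 comments on
five dimensions, and Sec.~5 concludes. An auxiliary isoperimetric estimate is
proved in Appendix~A.

\section{AdS$_2$/CFT$_1$ Correspondence and Isoperimetry}

This section reviews known facts. Consider a cutoff curve of length
$L=\beta/\epsilon$ in the hyperbolic disc, with arc length $du/\epsilon$ and polar
angle $\phi(u)$. Its extrinsic curvature is \cite{MSY,F1}
\be
K=1+\epsilon^2\{f,u\}+O(\epsilon^4),\qquad f=\tan(\phi/2).
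\ee
If the curve encloses the area $\mathcal A$, the Gauss--Bonnet theorem and the
isoperimetric inequality $L^2\geq4\pi\mathcal A+\mathcal A^2$ give
\be
\oint(K-1)=2\pi+\mathcal A-L\leq\sqrt{L^2+4\pi^2}-L\leq\frac{2\pi^2}{L}.
\ee
Letting $\epsilon\to0$ we find the sharp bound
\be
\int_0^\beta\{f,u\}\,du\leq\frac{2\pi^2}{\beta}.
\ee
A detailed account of the Schwarzian action as an isoperimetric defect is given
in \cite{VWW}.

Thus isoperimetry turns a local expansion of the extrinsic curvature into a global
statement. We follow the same route in four dimensions. There the trace of the
extrinsic curvature leads to the Yamabe constant, which governs isoperimetry,
while its curl leads to the Cotton tensor.

\section{The AdS$_4$/CFT$_3$ Inequality}

\subsection{Boundary Value of the Gauge Curvature}

Throughout, $(M,g)$ is a connected oriented Riemannian four-manifold with
$R_{\mu\nu}=-3g_{\mu\nu}$, which has a smooth conformal compactification with
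connected boundary $\Sigma$. For a boundary metric $\gamma$ the Fefferman--Graham
expansion reads \cite{FG,dHSS}
\be
g=\frac{dz^2+g_z}{z^2},\qquad
g_z=\gamma-z^2P+z^3g_{(3)}+O(z^4),
\ee
where $P_{ij}=R_{ij}-\frac14R\gamma_{ij}$ is the Schouten tensor of $\gamma$. We
define
\be
T_{ij}=\frac32\,g_{(3)ij},\qquad
C_{ij}=\epsilon_i{}^{kl}\nabla_kP_{lj},
\ee
with norms $|T|^2=T_{ij}T^{ij}$, and
\be
Y(\Sigma)=\inf_{f}\frac{\int_\Sigma(8|df|^2+Rf^2)}{(\int_\Sigma f^6)^{1/3}},
\qquad Y(S^3)=6(2\pi^2)^{2/3}.
\ee
We assume $Y(\Sigma)>0$. Then $0<\theta\leq1$ by Aubin's inequality.

The gauge curvature $F^{ab}=R^{ab}+e^a\wedge e^b$ equals the Weyl two-form on
shell. We regard $W^\pm$ as traceless symmetric $3\times3$ matrices acting on
(anti-)self-dual two-forms, so that $|W^\pm|^2=\frac14W^\pm_{abcd}W^{\pm abcd}$ is
the sum of the squared eigenvalues. In a frame adapted to a surface of constant
$z$ these matrices are $\mathcal E\pm\mathcal B$, where $\mathcal E$ and
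$\mathcal B$ are the electric and magnetic parts of $W$.

Put $s=-\log z$, so that $\nabla s$ is the outward unit normal. The extrinsic
curvature, with mixed indices, is
\be
K=1-\frac z2\,g_z^{-1}\partial_zg_z=1+z^2P-z^3T+O(z^4).
\label{K}
\ee
The Riccati equation $\partial_sK+K^2=1-\mathcal E$ gives
$\mathcal E=-z^3T+O(z^4)$. The Codazzi equation identifies $\mathcal B$, up to
sign, with the curl of $K$ in the induced metric $z^{-2}g_z$. We orient $\Sigma$
so that $\mathcal B=-z^3C+O(z^4)$. Therefore
\be
|W^\pm|=z^3\,|T\pm C|+O(z^4).
\label{falloff}
\ee
In particular $E_\pm$ is finite and $A_\pm$ does not depend on the choice of
$\gamma$ in its conformal class.

\subsection{The Taub--NUT Family and the Main Result}

Let $\sigma_i$ be left-invariant forms such that $\sum\sigma_i^2$ is the unit
metric on $S^3$. For $0\leq\xi<1$ put $b=1/(1-\xi)$. The self-dual Einstein metric
TN$_\xi$ on the four-ball is \cite{Pedersen}
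\be
\begin{gathered}
g_\xi=\frac{1+bZ}{ZQ}\,dZ^2+4Z(1+bZ)(\sigma_1^2+\sigma_2^2)
+\frac{4ZQ}{1+bZ}\,\sigma_3^2,\\
Q=1+2Z+bZ^2,\qquad Z\geq0.
\end{gathered}
\label{TN}
\ee
The usual nut charge and radial coordinate are $n=1/(2\sqrt b)$ and
$n+\sqrt b\,Z$. The boundary is the Berger sphere
$\sigma_1^2+\sigma_2^2+(1-\xi)\sigma_3^2$, and TN$_0$ is the hyperbolic space
$H^4$. The Weyl tensor is
\be
W^-=0,\qquad W^+=\frac{b-1}{(1+bZ)^3}\,\mathrm{diag}(2,-1,-1).
\label{TNW}
\ee
Integration gives
\be
E_+=8\pi^2\xi^2,\qquad A_+=16\sqrt6\,\pi^2\,\xi(1-\xi).
\label{TNEA}
\ee

For a general $M$ and a fixed choice of sign, this suggests the variables
\be
x=\sqrt{\frac{E_\pm}{8\pi^2\theta}},\qquad
y=\frac{A_\pm}{16\sqrt6\,\pi^2\theta}.
\ee
We write $x_1=\sqrt2/4$, so that $x\leq x_1$ means $E_\pm\leq\pi^2\theta$.

\medskip\noindent
{\bf Theorem.} {\it Let $(M,g)$ be as in Sec.~3.1.
\begin{itemize}
\item[(i)] One always has $y\geq x(1-x/\sqrt2)^3$, which is Eq.~(\ref{main}).
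\item[(ii)] If $x\leq x_1$, then
\be
y\geq x(1-x).
\label{bol}
\ee
\item[(iii)] If $x\leq x_1$ and $y=\xi(1-\xi)$ with $0\leq\xi<x_1$, then for every
$t>0$
\be
\Vol_M\{|W^\pm|>t\}\leq\theta\,\Vol_{{\rm TN}_\xi}\{|W^+|>t\}.
\label{dist}
\ee
In particular,
\be
\sup_M|W^\pm|\leq\frac{\sqrt6\,\xi}{1-\xi},\qquad E_\pm\leq8\pi^2\theta\,\xi^2.
\label{sup}
\ee
\item[(iv)] If an inequality $y\geq c_1x-c_2x^2$ holds for all such spaces with
$x$ small, then $c_1\leq1$, and $c_1=1$ implies $c_2\geq1$.
\end{itemize}}

Reversing the orientation exchanges the two signs, so we treat $W^+$. We may
assume that $W^+$ does not vanish identically.

\subsection{Symmetrization of the Bulk Curvature}

On an Einstein four-manifold of scalar curvature $-12$, the Weitzenb\"ock formula
of Derdzi\'nski \cite{Derdzinski} is
\be
\frac12\Delta|W^+|^2=|\nabla W^+|^2-6|W^+|^2-18\det W^+,
\ee
with $\Delta=\nabla^\mu\nabla_\mu$. Where $W^+\neq0$ one has the refined Kato
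inequality $|\nabla W^+|^2\geq\frac53|\nabla|W^+||^2$ of Gursky and LeBrun
\cite{GL}. Tracelessness gives $18\det W^+\leq\sqrt6\,|W^+|^3$. As in \cite{GL},
these combine into an inequality for the cube root of $|W^+|$. With
\be
\psi=\Bigl(\sqrt{2/3}\;|W^+|\Bigr)^{1/3},\qquad h(\psi)=2\psi+\psi^4,
\ee
it reads
\be
-\Delta\psi\leq h(\psi)\qquad\mbox{where }\psi>0.
\label{sub}
\ee

Let $I(v)$ be the boundary area of a ball of volume $v$ in $H^4$. We show in
Appendix~A that every smooth bounded open set $\Omega\subset M$ satisfies
\be
|\partial\Omega|\geq\theta\,I\bigl(|\Omega|/\theta\bigr).
\label{iso}
\ee
We apply this to the sets $\{\psi>t\}$, $t>0$, which are bounded by
(\ref{falloff}). Let $\mu(t)$ be their volume.

Einstein metrics are real analytic \cite{DK}, so $|W^+|^2$ is a nonconstant
analytic function. Its level sets have measure zero, and it has finitely many
critical values on each compact set \cite{Soucek}. Hence $\mu$ is continuous and
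strictly decreasing on $(0,\max\psi]$, and $\mu(t)\to\infty$ as $t\to0$. We define
the rearrangement $\psi_*$ on $[0,\infty)$ by
\be
\psi_*\bigl(\mu(t)/\theta\bigr)=t.
\ee
It is continuous, decreasing, and $C^1$ outside a locally finite set. It is
therefore absolutely continuous on bounded intervals.

At a regular value $t$, the Cauchy--Schwarz inequality, the coarea formula and
(\ref{sub}) give
\be
|\{\psi=t\}|^2\leq\int_{\psi=t}\frac1{|\nabla\psi|}\int_{\psi=t}|\nabla\psi|
\leq-\mu'(t)\int_{\psi>t}h(\psi).
\ee
When we insert (\ref{iso}) and put $v=\mu/\theta$, all factors of $\theta$ cancel.
We obtain, for almost every $v$,
\be
-\psi_*'(v)\leq\frac1{I(v)^2}\int_0^vh(\psi_*).
\label{talenti}
\ee

Both $x$ and $y$ can be read off from $\psi_*$. By equimeasurability,
\be
\int_0^\infty\psi_*^6\,dv=\frac{2E_+}{3\theta}=\frac{16\pi^2}{3}\,x^2.
\label{normx}
\ee
Next let $\omega=\sqrt{2/3}\,|T+C|$ and $\delta>0$. In a sufficiently thin collar,
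$\psi^3\leq z^3(\omega+\delta)$ and the volume element is at most
$(1+\delta)z^{-4}dz\,dV_\gamma$. Integration over $z^3>t^3/(\omega+\delta)$ gives
\[
\mu(t)\leq{\rm const}+\frac{1+\delta}{3t^3}\int_\Sigma(\omega+\delta).
\]
Since $\int_\Sigma\omega=32\pi^2\theta y$ and $\delta$ is arbitrary,
\be
\limsup_{v\to\infty}\,v\,\psi_*(v)^3\leq\frac{32\pi^2}{3}\,y.
\label{normy}
\ee

\subsection{Taub--NUT Profiles as Supersolutions}

In TN$_\xi$ the volume inside a surface of constant $Z$, the area of that surface
and the function $\psi$ are
\be
\begin{gathered}
v=\frac{8\pi^2}{3}Z^2(3+2bZ),\qquad
I_b=16\pi^2\sqrt{Z^3(1+bZ)Q},\\
\Psi_\xi=\frac{(2b-2)^{1/3}}{1+bZ}.
\end{gathered}
\label{profiles}
\ee
We regard $I_b$ and $\Psi_\xi$ as functions of $v$. For $b=1$ the substitution
$Z=\sinh^2(r/2)$ shows that $I_1=I$.

Using $dv=16\pi^2Z(1+bZ)\,dZ$ and $(1+bZ)^2+b-1=bQ$, we find
\be
\int_0^vh(\Psi_\xi)=16\pi^2\,\Psi_\xi(0)\,\frac{bZ^2Q}{(1+bZ)^2}
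=-I_b^2\,\Psi_\xi'(v).
\label{exact}
\ee
At fixed $v$ we have $\partial_bZ=-Z^2/[3(1+bZ)]$, and hence
\be
\frac{\partial}{\partial b}\log I_b^2\Big|_v
=\frac{Z^2}{3}\left[\frac1Q-\frac{b}{(1+bZ)^2}\right]
=-\frac{(b-1)Z^2}{3Q(1+bZ)^2}\leq0.
\ee
Thus $I_b\leq I$ for $b\geq1$, and (\ref{exact}) gives
\be
-\Psi_\xi'(v)\geq\frac1{I(v)^2}\int_0^vh(\Psi_\xi).
\label{super}
\ee
This is the reverse of (\ref{talenti}). From (\ref{profiles}) we also obtain
\be
\int_0^\infty\Psi_\xi^6\,dv=\frac{16\pi^2}{3}\,\xi^2,\qquad
\lim_{v\to\infty}v\,\Psi_\xi^3=\frac{32\pi^2}{3}\,\xi(1-\xi).
\label{normxi}
\ee

\subsection{Comparison Principle}

The function $h$ is increasing, so the maximum principle does not compare
(\ref{talenti}) with (\ref{super}). We use instead the sharp Sobolev inequality
\be
\int_{H^4}\bigl(|\nabla\varphi|^2-2\varphi^2\bigr)
>\frac{8\pi}{\sqrt6}\left(\int_{H^4}\varphi^4\right)^{1/2}
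\label{sob}
\ee
for nonzero Lipschitz functions of compact support. This is the Aubin--Talenti
inequality on a ball in $\mathbb R^4$ \cite{AT}, transported by conformal
invariance. It is strict because the Euclidean extremals vanish nowhere.

\medskip\noindent
{\bf Lemma.} {\it Let $0<\xi<1$. If $y<\xi(1-\xi)$ and
\be
x+x^{2/3}\xi^{1/3}+x^{1/3}\xi^{2/3}+\xi\leq\sqrt2,
\label{cond}
\ee
then $\psi_*\leq\Psi_\xi$ everywhere. In particular $x\leq\xi$.}
\medskip

To prove it, write $\Psi=\Psi_\xi$ and
\[
D=\psi_*-\Psi,\qquad
q=\psi_*^3+\psi_*^2\Psi+\psi_*\Psi^2+\Psi^3,\qquad
N(v)=\int_0^v(2+q)D.
\]
Since $h(\psi_*)-h(\Psi)=(2+q)D$, Eqs.~(\ref{talenti}) and (\ref{super}) give
\be
-D'\leq N/I^2.
\label{Dineq}
\ee
H\"older's inequality, with (\ref{normx}), (\ref{normxi}) and (\ref{cond}), gives
\be
\left(\int_0^\infty q^2\right)^{1/2}\leq\frac{4\pi}{\sqrt3}\cdot\sqrt2
=\frac{8\pi}{\sqrt6}.
\label{qnorm}
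\ee
By (\ref{normy}), (\ref{normxi}) and $y<\xi(1-\xi)$, there is $\delta>0$ with
$D\leq-\delta v^{-1/3}$ for large $v$. Hence $N(v)\to-\infty$.

Suppose that $N$ is positive somewhere. Then there is a bounded interval
$J=(v_1,v_2)$, $v_1\geq0$, on which $N>0$ and at whose ends $N=0$. Multiplying
(\ref{Dineq}) by $N$ and integrating by parts, we get
\be
\int_J(2+q)D^2\leq\mathcal N,\qquad\mathcal N=\int_J\frac{N^2}{I^2}>0.
\label{D2}
\ee
Define $\varphi(v)=\int_{J\cap(v,\infty)}N/I^2$, and regard it as a radial function
on $H^4$, with $v$ the enclosed volume. Near $v=0$ we have $N=O(v)$ and
$I\sim v^{3/4}$. So these integrals converge, and $\varphi$ is Lipschitz with
compact support. Moreover $\int_{H^4}|\nabla\varphi|^2=\int I^2\varphi'^2=\mathcal N$.

A second integration by parts, the Cauchy--Schwarz inequality and (\ref{D2}) give
\be
\mathcal N=-\int_JN\varphi'=\int_J(2+q)D\varphi
\leq\mathcal N^{1/2}\left(\int_0^\infty(2+q)\varphi^2\right)^{1/2}.
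\ee
With (\ref{qnorm}) it follows that
\[
\int_{H^4}\bigl(|\nabla\varphi|^2-2\varphi^2\bigr)\leq\int_0^\infty q\varphi^2
\leq\frac{8\pi}{\sqrt6}\left(\int_{H^4}\varphi^4\right)^{1/2},
\]
which contradicts (\ref{sob}).

Thus $N\leq0$ everywhere. By (\ref{Dineq}) the function $D$ is nondecreasing, and
it tends to zero at infinity. Hence $D\leq0$, and the Lemma is proved.

We now deduce parts (i)--(iii) of the Theorem. Part (i) is trivial for
$x\geq\sqrt2$, so let $0<x<\sqrt2$. The function
\[
\Phi(x)=x^{1/3}(\sqrt2-x)
\]
increases on $[0,x_1]$ and decreases on $[x_1,\sqrt2]$. Let $\bar x\in(0,x_1]$ be
the solution of $\Phi(\bar x)=\Phi(x)$. Then $\bar x\leq x$, with equality when
$x\leq x_1$.

Take $0<\xi<\bar x$. The left side of (\ref{cond}) equals
$(x^{4/3}-\xi^{4/3})/(x^{1/3}-\xi^{1/3})$, so (\ref{cond}) is equivalent to
$\Phi(\xi)\leq\Phi(x)$, which is true. The conclusion $x\leq\xi$ of the Lemma is
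false. Therefore $y\geq\xi(1-\xi)$, and letting $\xi\to\bar x$ we obtain
\be
y\geq\bar x(1-\bar x).
\label{best}
\ee
This proves (ii). The function $(1-t/\sqrt2)^3$ is convex on $[0,x_1]$ and does not
exceed $1-t$ at either end, so it does not exceed $1-t$ in between. Hence
\[
y\geq\bar x\,(1-\bar x/\sqrt2)^3=2^{-3/2}\Phi(\bar x)^3=x\,(1-x/\sqrt2)^3,
\]
which proves (i).

For (iii), apply the Lemma with any $\xi'\in(\xi,x_1)$. Condition (\ref{cond})
holds because $4x_1=\sqrt2$. Letting $\xi'\to\xi$ gives $\psi_*\leq\Psi_\xi$, which
is (\ref{dist}). The bounds (\ref{sup}) follow from (\ref{TNW}) and (\ref{TNEA}).

\subsection{Optimality of the Constants}

For TN$_\xi$ itself, Eq.~(\ref{TNEA}) gives $x=\xi/\sqrt\theta$ and
$y=\xi(1-\xi)/\theta$. We claim that $\theta=1-O(\xi^2)$ as $\xi\to0$.

Rescale the Berger metric by $(1-\xi)^{-1/3}$, so that its volume form is the round
one. Its scalar curvature becomes $(1-\xi)^{1/3}(6+2\xi)=6+O(\xi^2)$. Let $X_i$ be
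dual to $\sigma_i$. The numerator of the Yamabe quotient is
\[
\mathcal Q_\xi(f)=\mathcal Q_0(f)+\xi B(f)+O(\xi^2)\,\mathcal Q_0(f),
\]
where
\[
B(f)=\frac83\int_{S^3}\bigl[2(X_3f)^2-(X_1f)^2-(X_2f)^2\bigr].
\]
Each Yamabe minimizer of the round sphere depends only on the distance from some
point. A left translation moves that point to the identity, and conjugations then
preserve the function and rotate the $X_i$. Hence $B$ vanishes on all minimizers.

Let $d(f)$ be the distance from $f$ to the cone of minimizers in the norm
$\mathcal Q_0^{1/2}$. It follows that $|B(f)|\leq c\,d(f)\,\mathcal Q_0(f)^{1/2}$.
The stability theorem of Bianchi and Egnell \cite{BE} states that
$\mathcal Q_0(f)\geq Y(S^3)\|f\|_6^2+c'd(f)^2$ for some $c'>0$. Completing the
square in $d(f)$, we find
\[
\mathcal Q_\xi(f)\geq Y(S^3)\|f\|_6^2-O(\xi^2)\,\mathcal Q_0(f).
\]
Since $\mathcal Q_0\leq2\mathcal Q_\xi$ for small $\xi$, the claim follows.

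Along the Taub--NUT family we therefore have $y=x-x^2+O(x^3)$. This proves (iv) and
completes the proof of the Theorem. The same family saturates the pointwise bound
in (\ref{sup}) up to $O(\xi^3)$.

The last factor in (\ref{main}) cannot be omitted. For the Euclidean
AdS--Schwarzschild space with horizon radius $r_h$, the mass parameter and period
are $m=r_h(1+r_h^2)/2$ and $\beta=4\pi r_h/(1+3r_h^2)$, and
$|W^\pm|=\sqrt6\,m/r^3$. Since $\beta<2\pi$, the product metric on $S^1\times S^2$
is a Yamabe minimizer \cite{Schoen}. Thus
\be
E_\pm=\frac{8\pi\beta m^2}{r_h^3},\qquad
A_\pm=4\sqrt6\,\pi\beta m,\qquad
\theta=\frac{2\beta}{3\sqrt3\,\pi}.
\ee
As $r_h\to0$ we have $A_\pm^2/\theta\to0$ while $E_\pm\to8\pi^2$. For these black
holes $x^2=3\sqrt3\,(1+r_h^2)^2/(8r_h)\geq2$, so they all lie at or above the
threshold in (\ref{main}).

\subsection{Action, Curvature and the Cotton Tensor}

Suppose first that the hypotheses of (iii) hold for both signs, with parameters
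$\xi_\pm$. By Anderson's formula \cite{Anderson} the renormalized Euclidean
Einstein action is $S_{\rm ren}=\pi\chi(M)/2G-(E_++E_-)/16\pi G$, where $\chi$ is
the Euler number. Hence the holographic free energy lies in the window
\be
\chi(M)-\theta\,(\xi_+^2+\xi_-^2)\ \leq\ \frac{2G}{\pi}S_{\rm ren}\ \leq\ \chi(M).
\ee
The upper bound is Anderson's, and the lower bound follows from (\ref{sup}).

A sectional curvature of $M$ differs from $-1$ by the mean of one diagonal entry of
$W^+$ and one of $W^-$. Such an entry is at most $\sqrt{2/3}\,|W^\pm|$ in absolute
value. Therefore, at every point and for every plane,
\be
|\mathrm{sec}+1|\leq\frac{\xi_+}{1-\xi_+}+\frac{\xi_-}{1-\xi_-}.
\ee
Taking $\xi_\pm<1/3$, we see that $M$ has strictly negative sectional curvature
whenever, for both signs,
\be
E_\pm\leq\pi^2\theta\qquad\mbox{and}\qquad
\int_\Sigma|T\pm C|<\frac{32\sqrt6}{9}\,\pi^2\theta.
\ee
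This is a four-dimensional counterpart of the classical criteria in which an
explicit bound on the Schwarzian controls the interior.

Finally let $M$ be self-dual, $W^-=0$. Then $T=C$ by (\ref{falloff}), and
$A_+=2\int_\Sigma|C|$. The signature formula gives $E_+=12\pi^2\kappa$ with
$\kappa=\tau(M)-\eta(\Sigma)$ \cite{Hitchin,GMT}. Here $\tau$ is the signature and
$\eta$ is the eta invariant, which is the global form of the gravitational
Chern--Simons action. Equation (\ref{main}) becomes
\be
\int_\Sigma|C|\ \geq\ 24\pi^2\sqrt{\theta\kappa}\,
\left(1-\sqrt{\frac{3\kappa}{4\theta}}\right)^3,
\label{cotton}
\ee
and the Berger spheres show that $24\pi^2$ is optimal. Apart from the integer
$\tau(M)$, this involves only the conformal geometry of $\Sigma$. It is thus a
necessary condition for the existence of a self-dual filling. It needs no sign
condition on the Cotton tensor, in contrast with the obstruction of \cite{GMT}.

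For $\kappa\leq\theta/12$, part (iii) applies as soon as
$\int_\Sigma|C|=8\sqrt6\,\pi^2\theta\,\xi(1-\xi)$ with $\xi<x_1$. The total Cotton
curvature then bounds the curvature everywhere in the bulk.

\section{Remarks on AdS$_5$/CFT$_4$}

It was argued in \cite{F1} that five dimensions differ from four in the gauge
theory of gravity. Our proof exhibits one precise difference.

For an Einstein space of dimension $d+1$ the Kato constant of the Weyl tensor is
$(d+2)/d$ \cite{BKN}. The computation leading to (\ref{sub}) now gives
\be
-\Delta\psi\leq2(d-2)\psi+c_d|W|\psi,\qquad\psi=|W|^{(d-2)/d},
\ee
with a constant $c_d$. The linear part has the falloffs $z^{d-2}$ and $z^2$.

For $d=3$ the boundary Weyl tensor vanishes identically and $|W|\sim z^3$. Then
$\psi\sim z$ is exactly the slower falloff, so that $T\pm C$ is a Dirichlet datum
for $\psi$.

For $d=4$ the two exponents coincide. A nonzero boundary Weyl tensor $W_\gamma$
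gives $|W|\sim z^2$, and $\psi\sim z$ decays more slowly than either solution. In
addition $\int_M|W|^2$ diverges logarithmically, with coefficient
$\int_\Sigma|W_\gamma|^2$, which is the type-B conformal anomaly. Neither the
finite action nor the boundary datum used in Sec.~3 is then available.

\section{Conclusion}

We have turned the parallel between the Schwarzian derivative and the Cotton tensor
into an inequality of nonlinear AdS$_4$ gravity. The boundary integrals of
$|T\pm C|$ control the chiral actions of the gauge theory through (\ref{main}).
For $E_\pm\leq\pi^2\theta$ they also control the distribution of the bulk
curvature, with Taub--NUT--AdS as the comparison space and with two optimal
coefficients. For self-dual spaces the stress tensor drops out, and
(\ref{cotton}) relates the Cotton tensor directly to the eta invariant.

The result is restricted to Euclidean signature and positive Yamabe constant. We
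do not claim that the thresholds $\pi^2\theta$ and $16\pi^2\theta$ are optimal. We
have not decided whether (\ref{bol}) holds for all $x\leq1$, nor whether $T$ can be
eliminated below the threshold without assuming self-duality.

\appendix

\section{An Isoperimetric Estimate}

Here we prove (\ref{iso}). It is only a tool for Sec.~3, and we claim no novelty for
it. The first step adapts the volume comparison of \cite{DJ,LQS}, with a domain in
place of a point. The second passes from mean curvature to isoperimetry, in the
spirit of \cite{Kleiner}. The letter $c$ denotes constants which may depend on $M$,
$\gamma$ and the domain.

\subsection{Mean Curvature and the Yamabe Constant}

Let $\Omega$ be a nonempty smooth bounded open set. Suppose that the trace $H$ of
its outward extrinsic curvature satisfies $H\leq3\coth r_0$ for some $r_0>0$. We
claim that
\be
|\partial\Omega|\geq2\pi^2\theta\sinh^3r_0.
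\label{willmore}
\ee

Put $r=r_0+\mathrm{dist}(\cdot,\Omega)$ outside $\Omega$. The Laplacian and volume
comparison theorems \cite{HK} give
\be
\Delta r\leq3\coth r,\qquad
\Vol\{t<r<t+1\}\leq\frac{|\partial\Omega|}{\sinh^3r_0}\int_t^{t+1}\sinh^3r\,dr,
\label{HKeq}
\ee
the first in the sense of distributions. By (\ref{K}) we can choose a collar
$\{s\geq s_1\}$, disjoint from $\overline\Omega$, in which $K\geq1-cz^2>0$. There
$p=r-s$ is bounded, since $r$ and $s$ are distances from compact sets up to
constants. From $|\nabla r|=|\nabla s|=1$ we have, almost everywhere,
\be
\partial_sp=\nabla s\cdot\nabla r-1=-\frac12|\nabla p|^2.
\label{ps}
\ee

We first show that $|\nabla p|^2\leq cz^2$. Consider a minimizing geodesic from
$\Omega$ to a point of the collar, parametrized by $r$. After its last crossing of
$s=s_1$ it satisfies $\dot s\geq0$ and
\[
\ddot s\geq(1-ce^{-2s})(1-\dot s^2).
\]
The crossing occurs at bounded $r$, and $\int e^{-2s}dr$ is bounded because $p$ is.
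Hence either $\dot s\equiv1$ or $\mathrm{artanh}\,\dot s\geq s-c$. In both cases
$|\nabla p|^2=2(1-\dot s)\leq cz^2$.

By (\ref{ps}), $p$ converges uniformly to a function $p_0$ on $\Sigma$. The volume
element is $e^{3s}(1+O(z^2))\,ds\,dV_\gamma$, so the limit $t\to\infty$ in
(\ref{HKeq}) yields
\be
\mathcal V\equiv\int_\Sigma e^{-3p_0}\leq\frac{|\partial\Omega|}{8\sinh^3r_0}.
\label{Vup}
\ee

Next, $\Delta s=\mathrm{tr}\,K=3+\frac14Rz^2+O(z^3)$, so that
\[
\Delta p\leq z^2\Bigl(6e^{-2p}-\frac R4\Bigr)+O(z^3).
\]
We test this against $e^{-p-s}\rho(s)$, where $\rho\geq0$ is smooth with compact
support. Using (\ref{ps}) we obtain
\be
\frac12\int_Me^{-p-s}(\rho+\rho')|\nabla p|^2
\leq\int_Me^{-p-s}\rho\,\Bigl[z^2\Bigl(6e^{-2p}-\frac R4\Bigr)+O(z^3)\Bigr].
\ee
Take $\rho(s)=L^{-1}\rho_0(s/L)$, where $\rho_0\geq0$ is supported in $[1,2]$ and has
unit integral. The term with $\rho'$ is $O(1/L)$, because $|\nabla p|^2\leq cz^2$.
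Also $|\nabla p|^2\geq z^2(1-cz^2)|dp|_\gamma^2$, where $d$ acts along $\Sigma$. In
terms of $f=e^{-p/2}$ we find, as $L\to\infty$,
\be
\int\rho\,ds\int_\Sigma\bigl(8|df|^2+Rf^2\bigr)
\leq24\int\rho\,ds\int_\Sigma f^6+o(1).
\ee
The definition of $Y(\Sigma)$ now gives $Y(\Sigma)\,\mathcal V^{1/3}\leq24\,\mathcal V$,
that is, $\mathcal V\geq\pi^2\theta/4$. Together with (\ref{Vup}) this proves
(\ref{willmore}).

\subsection{Minimization}

Write $I^\theta(m)=\theta I(m/\theta)$, and suppose that (\ref{iso}) fails for some
$\Omega_0$. Choose a smooth function $\zeta\geq0$ on $M$ which vanishes on
$\Omega_0$ and tends to infinity at the boundary. On sets of finite volume and
perimeter consider
\be
\mathcal F(\Omega)=|\partial\Omega|-I^\theta(|\Omega|)+\int_\Omega\zeta,
\ee
so that $\mathcal F(\Omega_0)<0$.

Since $I^\theta(m)\leq4m+c$, we have
$\mathcal F(\Omega)\geq|\partial\Omega|+\frac12\int_\Omega\zeta-c$. Along a
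minimizing sequence the perimeter is therefore bounded and no volume escapes to
infinity. By compactness and lower semicontinuity a minimizer $\Omega$ exists. It
has $\mathcal F(\Omega)<0$, so its volume $m$ is positive.

The minimizer is bounded. Indeed $\Delta s>0$ far out, so by the divergence theorem
the removal of $\Omega\cap\{s>t\}$ does not increase the perimeter for almost every
large $t$. We may take $t$ so large that this part has volume less than $m/2$ and
that $\zeta$ exceeds $\sup_{[m/2,m]}(I^\theta)'$ on it. Its removal would then lower
$\mathcal F$ strictly, unless it has measure zero.

The function $I^\theta$ is smooth near $m$, so $\Omega$ minimizes perimeter locally
up to an error proportional to volume. In dimension four its boundary is therefore
smooth \cite{Regularity}. The first variation gives
\[
H=(I^\theta)'(m)-\zeta\leq3\coth r_0,
\]
where $r_0$ is the radius of the ball of volume $m/\theta$ in $H^4$. By
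(\ref{willmore}), $|\partial\Omega|\geq2\pi^2\theta\sinh^3r_0=I^\theta(m)$. Hence
$\mathcal F(\Omega)\geq0$. This contradiction proves (\ref{iso}).

\begin{thebibliography}{99}

\bibitem{Maldacena} J.~M.~Maldacena, Adv. Theor. Math. Phys. {\bf 2} (1998) 231.
\bibitem{Witten} E.~Witten, Adv. Theor. Math. Phys. {\bf 2} (1998) 253.
\bibitem{F1} T.~Fukuyama, ``Gauge theory of gravity and the AdS/CFT
correspondence,'' arXiv:2606.00929.
\bibitem{MM} S.~W.~MacDowell and F.~Mansouri, Phys. Rev. Lett. {\bf 38} (1977) 739.
\bibitem{F2} T.~Fukuyama, ``Holographic reconstruction from broken conformal gauge
symmetry,'' arXiv:2610.27511.
\bibitem{deHaro} S.~de Haro, JHEP {\bf 01} (2009) 042.
\bibitem{MO} O.~Mi\v{s}kovi\'c and R.~Olea, Phys. Rev. D {\bf 79} (2009) 124020.
\bibitem{Nehari} Z.~Nehari, Bull. Amer. Math. Soc. {\bf 55} (1949) 545.
\bibitem{Epstein} C.~L.~Epstein, J. Reine Angew. Math. {\bf 372} (1986) 96.
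\bibitem{Pedersen} H.~Pedersen, Math. Ann. {\bf 274} (1986) 35.
\bibitem{GMT} M.~J.~Gursky, S.~E.~McKeown and A.~J.~Tyrrell, ``Self-dual and even
Poincar\'e--Einstein metrics in dimension four,'' arXiv:2407.08851.
\bibitem{Hitchin} N.~J.~Hitchin, ``Einstein metrics and the eta-invariant,''
Boll. Un. Mat. Ital. B (7) {\bf 11} (1997) 95.
\bibitem{Biquard} O.~Biquard, Math. Res. Lett. {\bf 15} (2008) 1091.
\bibitem{AH} M.~T.~Anderson and M.~Herzlich, J. Geom. Phys. {\bf 58} (2008) 179.
\bibitem{LQS} G.~Li, J.~Qing and Y.~Shi, Trans. Amer. Math. Soc. {\bf 369} (2017) 4385.
\bibitem{CG} S.-Y.~A.~Chang and Y.~Ge, ``On the problem of filling by a
Poincar\'e--Einstein metric in dimension 4,'' arXiv:2509.18430.
\bibitem{Talenti} G.~Talenti, Ann. Scuola Norm. Sup. Pisa (4) {\bf 3} (1976) 697.
\bibitem{HWY} F.~Hang, X.~Wang and X.~Yan, Comm. Pure Appl. Math. {\bf 61} (2008) 54.
\bibitem{Gluck} M.~Gluck, J. Funct. Anal. {\bf 278} (2020) 108082.
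\bibitem{Kulikov} A.~Kulikov, Geom. Funct. Anal. {\bf 32} (2022) 938.
\bibitem{Kalaj} D.~Kalaj, arXiv:2207.02054.
\bibitem{MSY} J.~Maldacena, D.~Stanford and Z.~Yang, PTEP {\bf 2016} (2016) 12C104.
\bibitem{VWW} F.~Vargas Pallete, Y.~Wang and C.~Wolfram, ``Epstein curves and
holography of the Schwarzian action,'' arXiv:2503.05690.
\bibitem{FG} C.~Fefferman and C.~R.~Graham, {\it The Ambient Metric}
(Princeton University Press, 2012).
\bibitem{dHSS} S.~de Haro, S.~N.~Solodukhin and K.~Skenderis,
Commun. Math. Phys. {\bf 217} (2001) 595.
\bibitem{Derdzinski} A.~Derdzi\'nski, Compositio Math. {\bf 49} (1983) 405.
\bibitem{GL} M.~J.~Gursky and C.~LeBrun, Ann. Global Anal. Geom. {\bf 17} (1999) 315.
\bibitem{DK} D.~DeTurck and J.~Kazdan, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981) 249.
\bibitem{Soucek} J.~Sou\v{c}ek and V.~Sou\v{c}ek,
Comment. Math. Univ. Carolinae {\bf 13} (1972) 45.
\bibitem{AT} T.~Aubin, J. Differential Geom. {\bf 11} (1976) 573;
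G.~Talenti, Ann. Mat. Pura Appl. {\bf 110} (1976) 353.
\bibitem{BE} G.~Bianchi and H.~Egnell, J. Funct. Anal. {\bf 100} (1991) 18.
\bibitem{Schoen} R.~Schoen, in {\it Topics in Calculus of Variations},
Lecture Notes in Math. {\bf 1365} (Springer, 1989) 120.
\bibitem{Anderson} M.~T.~Anderson, Math. Res. Lett. {\bf 8} (2001) 171.
\bibitem{BKN} S.~Bando, A.~Kasue and H.~Nakajima, Invent. Math. {\bf 97} (1989) 313.
\bibitem{DJ} S.~Dutta and M.~Javaheri, Adv. Math. {\bf 224} (2010) 525.
\bibitem{Kleiner} B.~Kleiner, Invent. Math. {\bf 108} (1992) 37.
\bibitem{HK} E.~Heintze and H.~Karcher, Ann. Sci. \'Ecole Norm. Sup. {\bf 11} (1978) 451.
\bibitem{Regularity} F.~Maggi, {\it Sets of Finite Perimeter and Geometric Variational
Problems} (Cambridge University Press, 2012), Part III;
F.~Morgan, Trans. Amer. Math. Soc. {\bf 355} (2003) 5041.

\end{thebibliography}

\end{document}
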